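\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}

\def\CA{\mathcal{A}}
\def\CB{\mathcal{B}}
\def\CH{\mathcal{H}}
\def\CK{\mathcal{K}}
\def\CN{\mathcal{N}}
\def\CP{\mathcal{P}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\RN{\mathrm{RN}}
\def\Tr{\operatorname{Tr}}
\def\Ent{\mathrm{H}}
\def\dd{\,\mathrm{d}}
\def\la{\mathsf{a}}
\def\lb{\mathsf{b}}

\title{Sharp stability of Furstenberg entropy under ucp maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

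\begin{document}

\begin{abstract}
By a theorem of Zhou, a state preserving bimodular ucp map between stationary W$^*$-extensions of finite entropy preserves the Furstenberg entropy exactly when it identifies the Radon-Nikodym factors. We extend this to nonstationary extensions and to infinite entropy, and we determine the optimal quantitative form of the theorem. The entropy gap dominates the integral, against $\pi/(2\sinh^2\pi t)$, of the squared error with which the map intertwines the modular groups. For stationary extensions and a finitely supported random walk, a gap $\delta$ forces the squared error at time $t$ to be at most $(1+o(1))\pi^{-2}\sinh^2(\pi t)\,\delta\log(1/\delta)$. Both estimates are best possible, constants included, for one random walk on the lamplighter group. We also treat locally compact groups and give applications to Poisson boundaries of infinite entropy.
\end{abstract}
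\maketitle

\section{Introduction}

Let $G$ be a locally compact second countable group with an admissible probability measure $\mu$. The Furstenberg entropy of a stationary $G$-space $(X,\nu)$ only involves the derivatives $\mathrm{d}g\nu/\mathrm{d}\nu$, so it can be read on the factor that they generate, the Radon-Nikodym factor \cite{KV83,NZ00}. Nevo and Zimmer \cite{NZ00} showed that a factor map along which a finite entropy does not drop leaves this factor unchanged.

Let $(M,\tau)$ be a separable tracial von Neumann algebra. In the theory of Das and Peterson \cite{DP22}, the place of $\mu$ is taken by a normal hyperstate $\varphi=\sum_k\langle\,\cdot\,\hat z_k,\hat z_k\rangle$ on $B(L^2(M))$, and the place of $X$ by a W$^*$-extension $(\CA,\varphi_\CA)$ of $(M,\tau)$. The Radon-Nikodym factor $\CA_\RN$ is generated by the orbit of $M$ under the modular group $\sigma^\CA$ \cite{Zho24}. We use the word \textbf{morphism} for a state preserving $M$-bimodular ucp map between W$^*$-extensions.

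Zhou \cite[Theorem A]{Zho25} proved the following. If $\varphi$ is regular and strongly generating and $\CP:\CA\to\CB$ is a morphism between $\varphi$-stationary extensions, then $h_\varphi(\CA)\le h_\varphi(\CB)$. If moreover $h_\varphi(\CB)<\infty$, equality holds precisely when $\CP$ restricts to a $*$-isomorphism $\CA_\RN\to\CB_\RN$. This leaves two questions: what replaces the equality when the entropies are infinite, and what can be said when they are only close?

To answer them, define for $a\in\CA$ and $b\in\CB$
\begin{equation}\label{eq:d}
d(a,b)^2=\|\CP(a)-b\|_2^2+\varphi_\CB\big(\CP(a^*a)-\CP(a)^*\CP(a)\big),
\end{equation}
where $\|b\|_2^2=\varphi_\CB(b^*b)$. The first term measures how far $\CP(a)$ is from $b$, and the second how far $\CP$ is from being multiplicative at $a$. The \textbf{modular defect} of $\CP$ is
$$D_\CP(t)=\sum_k d\big(\sigma_t^\CA(z_k),\sigma_t^\CB(z_k)\big)^2\qquad(t\in\R).$$
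In Subsection \ref{ss:entropy} we define a relative entropy $h_\varphi(\CB\,|\,\CA)\in[0,\infty]$, which equals $h_\varphi(\CB)-h_\varphi(\CA)$ whenever $h_\varphi(\CA)<\infty$. A companion $D_\CP^\circ\ge0$ of the modular defect is defined in \eqref{eq:D}. Our first result needs neither stationarity nor finite entropy.

\begin{letterthm}[Theorem \ref{thm:A}]\label{A}
Let $\varphi$ be any normal hyperstate and $\CP:\CA\to\CB$ any morphism. Then $h_\varphi(\CB)=h_\varphi(\CA)+h_\varphi(\CB\,|\,\CA)$ and
\begin{equation}\label{eq:main}
h_\varphi(\CB\,|\,\CA)=\frac\pi2\int_\R\left(\frac{D_\CP(t)}{\sinh^2\pi t}+\frac{D^\circ_\CP(t)}{\cosh^2\pi t}\right)\mathrm{d}t .
\end{equation}
If $\varphi$ is generating, then $h_\varphi(\CB\,|\,\CA)=0$ if and only if $\CP$ restricts to a $*$-isomorphism $\CA_\RN\to\CB_\RN$.
\end{letterthm}

For stationary extensions the defect is also controlled at each individual time. Let $\Omega_\varphi(t,\delta)$ be the supremum of $D_\CP(t)$ over all morphisms between $\varphi$-stationary extensions with $h_\varphi(\CB\,|\,\CA)\le\delta$.

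\begin{letterthm}[Theorem \ref{thm:B}]\label{B}
Let $\varphi$ be normal, regular and strongly generating. Then $\Omega_\varphi(t,\delta)\to0$ as $\delta\to0$, for every $t$. If there are finitely many $z_k$ and the unital algebra they generate is self-adjoint, then
$$\Omega_\varphi(t,\delta)\le(1+o(1))\,\frac{\sinh^2\pi t}{\pi^2}\,\delta\log\frac1\delta\qquad(\delta\to0).$$
\end{letterthm}

The last hypothesis holds for every finitely supported measure whose support generates a discrete group as a semigroup. The estimate passes from the generators to a weakly dense subalgebra of $\CA_\RN$; see \eqref{eq:words}.

Our main result says that neither theorem can be improved. Let $\Gamma=(\Z/2\Z)\wr\Z$, with $\la$ the lamp at the origin and $\lb$ the shift, and put
\begin{equation}\label{eq:mu}
\mu(\lb)=\mu(\la\lb)=\tfrac13,\qquad \mu(\lb^{-1})=\mu(\lb^{-1}\la)=\tfrac16 .
\end{equation}

\begin{letterthm}[Theorem \ref{thm:C}]\label{C}
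Let $M=L(\Gamma)$, the hyperfinite $\mathrm{II}_1$ factor, and let $\varphi$ be the hyperstate of the measure \eqref{eq:mu}.
\begin{enumerate}
\item A positive Borel measure $\kappa$ on $\R\setminus\{0\}$ satisfies $\int D_\CP\dd\kappa\le h_\varphi(\CB\,|\,\CA)$ for all morphisms between $\varphi$-stationary extensions if and only if
$$\kappa\le\frac{\pi\dd t}{2\sinh^2\pi t}.$$
\item For every $t\neq0$,
$$\lim_{\delta\to0}\frac{\Omega_\varphi(t,\delta)}{\delta\log(1/\delta)}=\frac{\sinh^2\pi t}{\pi^2}.$$
\end{enumerate}
Both statements remain true if only inclusions $\CA\subset\CB$ are allowed.
\end{letterthm}

The logarithm and the exponential growth in $t$ are noncommutative phenomena: for factor maps between probability spaces the defect is $O((1+t^2)\delta)$ (Remark \ref{rem:comm}).

The next result extends \cite[Theorem B]{Zho25}. The measure need not be admissible, the states need not be stationary, and the algebras need not be abelian. The notation is that of Subsection \ref{ss:groups}.

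\begin{letterthm}[Theorem \ref{thm:D}]\label{D}
Let $\mu$ be a Borel probability measure on $G$ and $\CP:(\CN_1,\psi_1)\to(\CN_2,\psi_2)$ a state preserving equivariant ucp map between $G$-von Neumann algebras. Then $h_\mu(\CN_2)=h_\mu(\CN_1)+h_\mu(\CN_2\,|\,\CN_1)$, and $h_\mu(\CN_2\,|\,\CN_1)$ satisfies the lower bound \eqref{eq:group}. If the support of $\mu$ generates a dense subgroup, then $h_\mu(\CN_2\,|\,\CN_1)=0$ if and only if $\CP$ restricts to a $*$-isomorphism between the Radon-Nikodym factors.
\end{letterthm}

As an application, we remove the finite entropy assumption from uniqueness results of \cite[Section 4]{Zho25}.

\begin{lettercor}[Corollary \ref{cor:E}]
Let $\varphi$ be normal, regular and strongly generating. Up to isomorphism, at most one RN-irreducible extension is both $\varphi$-unique stationary and weakly amenable. If the Poisson boundary $\CB_\varphi$ is $\varphi$-unique stationary, it is the only amenable RN-irreducible $\varphi$-stationary extension.
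\end{lettercor}

Theorems \ref{A}, \ref{B} and \ref{D} are close to work on the data processing inequality for quantum relative entropy. The description of its equality case by Connes cocycles, and the resolvent method that we use, are due to Petz \cite{Pet86,Pet88}. Carlen and Vershynina \cite{CV20} made that method quantitative, and Gao and Wilde \cite{GW21} obtained recovery estimates with a logarithmic loss. The proof of Theorem \ref{B} truncates an integral in the same way as theirs. The weight $\cosh^{-2}$ is that of the universal recovery map \cite{JRSWW18}, extended to von Neumann algebras in \cite{FHSW22}.

The closest result is Yang's \cite[Theorem II.1]{Yan26}, which is the identity \eqref{eq:main} for the relative entropy of two faithful density matrices. It is proved there by differentiating a Poisson formula on a strip. Yang also gives fixed-time recovery bounds without a logarithm in $\delta$, with constants depending on the spectra. Our proof of \eqref{eq:main} uses Plancherel's theorem instead, and this is what allows arbitrary von Neumann algebras and infinite entropies. We know of no earlier result like Theorem \ref{C}. Finally, Jang, Lee and Samei \cite{JLS26} apply Zhou's theorem, under a finite entropy assumption, to noncommutative dynamical systems of discrete groups.

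\section{Preliminaries}

\subsection{Hyperstates and extensions.}
We follow \cite{DP22}, except that our $z_k$ are the adjoints of the elements used there. A normal state $\varphi$ on $B(L^2(M))$ extending $\tau$ is called a normal \textbf{hyperstate}. It can be written as $\varphi=\sum_k\langle\,\cdot\,\hat z_k,\hat z_k\rangle$ with $z_k\in M$ and $\sum_kz_kz_k^*=1$. It is \textbf{regular} if also $\sum_kz_k^*z_k=1$. It is \textbf{generating} if the $z_k$ generate $M$ as a von Neumann algebra, and \textbf{strongly generating} if the unital algebra they generate is weakly dense. The convolution power $\varphi^{*n}$ is given by the family of all products $z_{k_1}\cdots z_{k_n}$. A probability measure $\mu$ on a countable group $\Gamma$ defines the hyperstate of $L(\Gamma)$ with $z_g=\mu(g)^{1/2}u_g$.

A \textbf{W$^*$-extension} is a von Neumann algebra $\CA\supset M$ with a faithful normal state $\varphi_\CA$ extending $\tau$. We write $\xi_\CA$ for its cyclic vector and $S_\CA=J_\CA\Delta_\CA^{1/2}$ for its Tomita operator. It is \textbf{$\varphi$-stationary} if
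$$\sum_k\varphi_\CA(z_k^*az_k)=\varphi_\CA(a)\qquad(a\in\CA).$$
Its \textbf{Radon-Nikodym factor} is $\CA_\RN=\{\sigma_t^\CA(x)\mid x\in M,\ t\in\R\}''$, and $\CA$ is \textbf{RN-irreducible} if $\CA_\RN=\CA$. A ucp map that preserves faithful normal states is normal and faithful, so its multiplicative domain is a von Neumann subalgebra.

\subsection{Entropy.}\label{ss:entropy}
Let $m_\CA$ be the sum of the spectral measures of $\Delta_\CA$ at the vectors $z_k\xi_\CA$. It is a probability measure on $(0,\infty)$ with $\int x\dd m_\CA=\sum_k\|z_k^*\|_2^2=1$. The \textbf{Furstenberg entropy} of \cite{DP22} is $h_\varphi(\CA)=-\int\log x\dd m_\CA$. Put
$$r_\CA(s)=\int\frac{\mathrm{d}m_\CA(x)}{x+s}\qquad(s>0).$$
Jensen's inequality gives $r_\CA(s)\ge(1+s)^{-1}$. Since $\log^+$ is $m_\CA$-integrable, Fubini's theorem gives
\begin{equation}\label{eq:hr}
h_\varphi(\CA)=\int_0^\infty\Big(r_\CA(s)-\frac1{1+s}\Big)\mathrm{d}s\in[0,\infty].
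\end{equation}
We shall see that $r_\CA\le r_\CB$ whenever there is a morphism $\CA\to\CB$. In that case we define
$$h_\varphi(\CB\,|\,\CA)=\int_0^\infty\big(r_\CB(s)-r_\CA(s)\big)\dd s .$$
This number does not depend on the morphism. For regular strongly generating $\varphi$ and $\varphi$-stationary $\CA$ we shall use the identity $h_{\varphi^{*n}}(\CA)=n\,h_\varphi(\CA)$ \cite[Corollary 5.11]{DP22}.

\subsection{Group actions.}\label{ss:groups}
By a \textbf{$G$-von Neumann algebra} $(\CN,\psi)$ we mean a von Neumann algebra with separable predual, a continuous $G$-action and a faithful normal state. Put $g\psi(x)=\psi(g^{-1}\cdot x)$ and
$$c_t(g)=[D\psi:Dg\psi]_t .$$
This Connes cocycle is strongly continuous in $g$, because $g\mapsto g\psi$ is norm continuous \cite[Chapter IX]{Tak03}. It satisfies $c_t(gg')=c_t(g)\,(g\cdot c_t(g'))$. The Radon-Nikodym factor $\CN_\RN$ is the von Neumann algebra generated by all $c_t(g)$.

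Let $m^g$ be the spectral measure of the relative modular operator, characterized by $\int x^{it}\dd m^g=g\psi(c_t(g))$. Then $-\int\log x\dd m^g$ is Araki's relative entropy $\Ent(g\psi\|\psi)$. We define $r_\CN$, $h_\mu(\CN)$ and $h_\mu(\CN_2\,|\,\CN_1)$ as in Subsection \ref{ss:entropy}, from the measure $\int m^g\dd\mu(g)$. In particular $h_\mu(\CN)=\int\Ent(g\psi\|\psi)\dd\mu(g)$. For $\CN=L^\infty(X,\nu)$ one has $c_t(g)=(\mathrm{d}g\nu/\mathrm{d}\nu)^{-it}$, and one recovers the classical entropy and Radon-Nikodym factor.

If $G=\Gamma$ is countable, $\CN\rtimes\Gamma$ with the dual state is a W$^*$-extension of $L(\Gamma)$, and $\sigma_t(u_g)=c_t(g)u_g$ \cite[Chapter X]{Tak03}. Its entropy is therefore $h_\mu(\CN)$. It is stationary if and only if $\sum_g\mu(g)g\psi=\psi$.

\subsection{Bounded perturbations.}
We use the following results of Araki \cite{Ara73}; see also \cite[Chapter 12]{OP93}. Suppose that two faithful normal states satisfy $e^{-c}\psi'\le\psi\le e^c\psi'$. Then $\psi$ is the perturbation $(\psi')^K$ of $\psi'$ by a self-adjoint element $K$ with $\|K\|\le c$. Moreover, for every normal state $\omega$,
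\begin{equation}\label{eq:araki}
\big\|[D\psi:D\psi']_t-1\big\|\le c|t|,\qquad \Ent(\omega\|\psi)=\Ent(\omega\|\psi')-\omega(K).
\end{equation}
For density matrices, $K=\log\psi-\log\psi'$.

\section{Proofs of the entropy formula and the stability estimates}

\begin{lemma}\label{lem:fourier}
Let $\Delta$ be a positive nonsingular self-adjoint operator on a Hilbert space $\CH$, let $\Xi\in\CH$, and let $W:\CH\to\CK$ be a bounded operator. Put $E(t)=W\Delta^{it}\Xi$ and $F(s)=sW(\Delta+s)^{-1}\Xi$. Then, in $[0,\infty]$,
\begin{align}
\int_0^\infty\|F(s)\|^2\frac{\mathrm{d}s}s&=\frac\pi2\int_\R\frac{\|E(t)\|^2}{\sinh^2\pi t}\dd t,\label{eq:Fa}\\
\int_0^\infty\|W\Delta^{1/2}(1+s\Delta)^{-1}\Xi\|^2\dd s&=\frac\pi2\int_\R\frac{\|E(t)\|^2}{\cosh^2\pi t}\dd t,\label{eq:Fb}\\
\|E(t)\|&\le\frac{|\sinh\pi t|}\pi\int_0^\infty\|F(s)\|\frac{\mathrm{d}s}s\qquad(t\ne0).\label{eq:Fc}
\end{align}
\end{lemma}

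\begin{proof}
Write $\hat\phi(t)=\int\phi(u)e^{iut}\dd u$. For a Schwartz function $\phi$, the function $u\mapsto W\phi(u-\log\Delta)\Xi$ lies in $L^2(\R;\CK)$ and has Fourier transform $\hat\phi E$. Indeed, this follows from Fubini's theorem when $\Xi$ has compact spectral support in $(0,\infty)$, and both functions depend continuously on $\Xi$ in $L^2(\R;\CK)$.

Take $\phi(u)=1/(2\cosh(u/2))$, for which $\hat\phi(t)=\pi/\cosh\pi t$. Plancherel's theorem and the substitution $s=e^{-u}$ give \eqref{eq:Fb}.

Next put $F_0(u)=F(e^u)$. This function is bounded and tends to $0$ as $u\to-\infty$. Its derivative is $W\phi(u-\log\Delta)\Xi$ with $\phi(u)=1/(4\cosh^2(u/2))$. Hence
$$\widehat{F_0'}(t)=\frac{\pi t}{\sinh\pi t}\,E(t).$$
If $F_0\in L^2$, it follows that $\widehat{F_0}=i\pi E/\sinh\pi t$, which gives \eqref{eq:Fa}. If the right side of \eqref{eq:Fa} is finite, then $i\pi E/\sinh\pi t$ is the Fourier transform of some $F_1\in L^2$ with $F_1'=F_0'$. The constant $F_0-F_1$ vanishes, by the behaviour at $-\infty$, so $F_0\in L^2$. This proves \eqref{eq:Fa} in all cases.

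Finally, if $F_0\in L^1$, then $F_0\in L^2$ and $\widehat{F_0}$ is continuous and bounded by $\|F_0\|_1$. This is \eqref{eq:Fc}.
\end{proof}

Fix a morphism $\CP:\CA\to\CB$ and a Stinespring dilation $\CP(a)=V^*\Pi(a)V$, where $V:L^2(\CB)\to\CK$ is an isometry. The formula $Ua\xi_\CA=\Pi(a)V\xi_\CB$ defines an isometry $U:L^2(\CA)\to\CK$, and $P=V^*U$ maps $a\xi_\CA$ to $\CP(a)\xi_\CB$. Since $\CP$ preserves adjoints and $P$ is bounded, $PS_\CA\subset S_\CB P$.

On $L^2(\CA)\oplus L^2(\CB)$ let $\Delta$, $J$, $S$ be the direct sums of the modular objects, and set
$$W(\alpha,\beta)=U\alpha-V\beta,\qquad \Xi_z=(z\xi_\CA,z\xi_\CB)\quad(z\in M).$$
Expanding the square shows that $\|W(a\xi_\CA,b\xi_\CB)\|=d(a,b)$. In particular $W\Xi_z=0$, and therefore $P^*z\xi_\CB=z\xi_\CA$. The modular defect and its companion are
\begin{equation}\label{eq:D}
D_\CP(t)=\sum_k\|W\Delta^{it}\Xi_{z_k}\|^2,\qquad D^\circ_\CP(t)=\sum_k\|W\Delta^{it}J\Xi_{z_k}\|^2 .
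\end{equation}
For $z\in M$ and $s>0$, put $F_z(s)=sW(\Delta+s)^{-1}\Xi_z$ and
$$\delta_s(z)=\langle(\Delta_\CB+s)^{-1}z\xi_\CB,z\xi_\CB\rangle-\langle(\Delta_\CA+s)^{-1}z\xi_\CA,z\xi_\CA\rangle .$$

\begin{proposition}\label{prop:one}
For every $z\in M$,
\begin{equation}\label{eq:res}
\delta_s(z)=s^{-1}\|F_z(s)\|^2+\|WS(\Delta+s)^{-1}\Xi_z\|^2 .
\end{equation}
Consequently $\delta(z):=\int_0^\infty\delta_s(z)\dd s$ satisfies
\begin{equation}\label{eq:one}
\delta(z)=\frac\pi2\int_\R\left(\frac{\|W\Delta^{it}\Xi_z\|^2}{\sinh^2\pi t}+\frac{\|W\Delta^{it}J\Xi_z\|^2}{\cosh^2\pi t}\right)\mathrm{d}t .
\end{equation}
\end{proposition}

\begin{proof}
Write $(\alpha,\beta)=(\Delta+s)^{-1}\Xi_z$. The right side of \eqref{eq:res} equals
$$\big(s\|\alpha\|^2+\|S_\CA\alpha\|^2\big)+\big(s\|\beta\|^2+\|S_\CB\beta\|^2\big)-2\operatorname{Re}\big(s\langle P\alpha,\beta\rangle+\langle PS_\CA\alpha,S_\CB\beta\rangle\big).$$
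The first two brackets are $\langle\alpha,z\xi_\CA\rangle$ and $\langle\beta,z\xi_\CB\rangle$. Since $PS_\CA\alpha=S_\CB P\alpha$, the real part of the third is
$$\operatorname{Re}\langle P\alpha,(s+\Delta_\CB)\beta\rangle=\operatorname{Re}\langle P\alpha,z\xi_\CB\rangle=\langle\alpha,z\xi_\CA\rangle .$$
This proves \eqref{eq:res}. Now $S(\Delta+s)^{-1}=\Delta^{1/2}(1+s\Delta)^{-1}J$. So \eqref{eq:one} follows from \eqref{eq:Fa} applied to $\Xi_z$ and \eqref{eq:Fb} applied to $J\Xi_z$.
\end{proof}

\begin{theorem}\label{thm:A}
For every normal hyperstate $\varphi$ and every morphism $\CP:\CA\to\CB$, we have $r_\CA\le r_\CB$ and $h_\varphi(\CB)=h_\varphi(\CA)+h_\varphi(\CB\,|\,\CA)$, and \eqref{eq:main} holds. If $\varphi$ is generating and $0<\theta<1$, the following are equivalent:
\begin{itemize}
\item[(i)] $h_\varphi(\CB\,|\,\CA)=0$;
\item[(ii)] the finite numbers $\int x^\theta\dd m_\CA$ and $\int x^\theta\dd m_\CB$ are equal;
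\item[(iii)] $\CP$ restricts to a $*$-isomorphism $\CA_\RN\to\CB_\RN$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $r_\CB(s)-r_\CA(s)=\sum_k\delta_s(z_k)$. The first assertions therefore follow from Proposition \ref{prop:one} and \eqref{eq:hr}. The equivalence of (i) and (ii) follows from
$$\int x^\theta\dd m_\CA-\int x^\theta\dd m_\CB=\frac{\sin\pi\theta}\pi\int_0^\infty s^\theta\big(r_\CB(s)-r_\CA(s)\big)\dd s .$$

Assume (i). By \eqref{eq:one} and continuity, $d(\sigma_t^\CA(z_k),\sigma_t^\CB(z_k))=0$ for all $k$ and $t$. Thus $a=\sigma_t^\CA(z_k)$ satisfies $\CP(a)=\sigma_t^\CB(z_k)$. The positive elements $\CP(a^*a)-\CP(a)^*\CP(a)$ and $\CP(aa^*)-\CP(a)\CP(a)^*$ are annihilated by $\varphi_\CB$, because the modular groups preserve the states and both states extend $\tau$. So $a$ lies in the multiplicative domain of $\CP$. Since $\varphi$ is generating, the elements $\sigma_t^\CA(z_k)$ generate $\CA_\RN$ and their images generate $\CB_\RN$. As $\CP$ is normal and faithful, (iii) follows.

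Assume (iii). The Radon-Nikodym factors are invariant under the modular groups, which restrict to the modular groups of the restricted states. A state preserving $*$-isomorphism intertwines modular groups. Since $\int x^{it}\dd m_\CA=\sum_k\varphi_\CA(z_k^*\sigma_t^\CA(z_k))$, we obtain $m_\CA=m_\CB$, and hence (i).
\end{proof}

By a \textbf{word} we mean a formal product $w=\sigma_{t_1}(z_{k_1})\cdots\sigma_{t_n}(z_{k_n})$. Its value in $\CA$ is denoted by $w^\CA$. When $\varphi$ is strongly generating, these values and $1$ span a weakly dense subalgebra of $\CA_\RN$.

\begin{theorem}\label{thm:B}
Let $\varphi$ be normal, regular and strongly generating. Let $\CP:\CA\to\CB$ be a morphism between $\varphi$-stationary extensions, and let $\delta>0$ satisfy $h_\varphi(\CB\,|\,\CA)\le\delta$. Then for all $t\in\R$, all $N\ge1$ and every word $w$ as above,
\begin{gather}
D_\CP(t)^{1/2}\le\frac{|\sinh\pi t|}\pi\sqrt\delta\,\Big(4+\sqrt{2\log^+(N/\delta)}\Big)+2\Big(\sum_{k>N}\|z_k\|_2^2\Big)^{1/2},\label{eq:B1}\\
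d(w^\CA,w^\CB)\le\sum_{j=1}^nD_\CP(t_j)^{1/2}.\label{eq:words}
\end{gather}
If $\varphi$ is given by $z_1,\dots,z_N$ and the unital algebra they generate is self-adjoint, there is a constant $C_\varphi$, depending only on $\varphi$, such that
\begin{equation}\label{eq:B2}
D_\CP(t)\le\frac{\sinh^2\pi t}{\pi^2}\,\delta\,\Big(C_\varphi+\sqrt{\log^+(N/\delta)}\Big)^2 .
\end{equation}
\end{theorem}

\begin{proof}
Since $D_\CP(0)=0$, we may assume $t\ne0$. By stationarity, $a\xi_\CA\mapsto az_k\xi_\CA$ extends to a contraction $R_k\in\CA'$. Hence
\begin{equation}\label{eq:minus}
\|\Delta_\CA^{-1/2}z_k\xi_\CA\|=\|R_k^*\xi_\CA\|\le1 .
\end{equation}
Also $\|\Delta_\CA^{1/2}z_k\xi_\CA\|=\|z_k^*\|_2\le1$, and the same bounds hold in $\CB$. Because $W\Xi_z=0$, we have
\begin{equation}\label{eq:Falt}
F_z(s)=sW(\Delta+s)^{-1}\Xi_z=-W\Delta(\Delta+s)^{-1}\Xi_z .
\end{equation}
With $x+s\ge2\sqrt{xs}$, these two expressions give $\|F_{z_k}(s)\|\le\min(s^{1/2},s^{-1/2})$.

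Let $F=(F_{z_1},\dots,F_{z_N})$ and $\ell=\log^+(N/\delta)$. By \eqref{eq:res}, $\int\|F\|^2\dd s/s\le\delta$. Using Cauchy--Schwarz on $[e^{-\ell},1]$ and the pointwise bound on $(0,e^{-\ell})$, we get
\begin{equation}\label{eq:half}
\int_0^1\|F(s)\|\frac{\mathrm{d}s}s\le\sqrt{\ell\delta}+2\sqrt Ne^{-\ell/2}\le\sqrt\delta\,(\sqrt\ell+2).
\end{equation}
Using Cauchy--Schwarz on $[e^{-\ell},e^\ell]$ instead gives $\int_0^\infty\|F\|\dd s/s\le\sqrt\delta(\sqrt{2\ell}+4)$. Now \eqref{eq:B1} follows from \eqref{eq:Fc}, applied to the direct sum of $N$ copies, and from $\|W\Delta^{it}\Xi_{z_k}\|\le2\|z_k\|_2$ for $k>N$.

For \eqref{eq:words}, let $a\in\CA$ be a contraction, let $b\in\CB$, and put $a'=\sigma_t^\CA(z_k)$, $b'=\sigma_t^\CB(z_k)$. The operator $T=\Pi(a)V-Vb$ satisfies $T^*T\in\CB$ and $\varphi_\CB(T^*T)=d(a,b)^2$. Stationarity and invariance of $\varphi_\CB$ under $\sigma^\CB$ give $\|Tb'\xi_\CB\|\le d(a,b)$. Therefore
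$$d(aa',bb')=\big\|\Pi(a)\big(\Pi(a')V-Vb'\big)\xi_\CB+Tb'\xi_\CB\big\|\le d(a',b')+d(a,b),$$
and \eqref{eq:words} follows by induction.

Under the last hypothesis, \eqref{eq:minus} and Jensen's inequality show that both entropies are at most $\log N$. So $h_{\varphi^{*n}}(\CB\,|\,\CA)=n\,h_\varphi(\CB\,|\,\CA)$, and $\delta(z_{k_1}\cdots z_{k_n})\le n\delta$. By \eqref{eq:one}, $z\mapsto\delta(z)^{1/2}$ is homogeneous and subadditive, and $\delta(1)=0$. Each $z_k^*$ is a polynomial in $z_1,\dots,z_N$, so $\sum_k\delta(z_k^*)\le C\delta$ with $C$ depending only on $\varphi$. Since $\Xi_{z^*}=S\Xi_z$, formula \eqref{eq:Falt} gives
$$WS(\Delta+s)^{-1}\Xi_{z^*}=W\Delta(1+s\Delta)^{-1}\Xi_z=-s^{-1}F_z(1/s).$$
Integrating \eqref{eq:res} for $z^*$, we find $\int_0^\infty\|F_z(s)\|^2\dd s\le\delta(z^*)$. Hence $\int_1^\infty\|F\|\dd s/s\le\sqrt{C\delta}$. Together with \eqref{eq:half} and \eqref{eq:Fc}, this proves \eqref{eq:B2}.
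\end{proof}

Theorem \ref{B} follows from \eqref{eq:B1}, on letting $\delta\to0$ and then $N\to\infty$, and from \eqref{eq:B2}.

\begin{theorem}\label{thm:D}
Let $\mu$ be a Borel probability measure on $G$ and $\CP:(\CN_1,\psi_1)\to(\CN_2,\psi_2)$ a state preserving equivariant ucp map. Let $c_t^i$ be the cocycles of $\CN_i$, and let $d_g$ be given by \eqref{eq:d} with the state $g\psi_2$. Then $r_{\CN_1}\le r_{\CN_2}$, $h_\mu(\CN_2)=h_\mu(\CN_1)+h_\mu(\CN_2\,|\,\CN_1)$, and
\begin{equation}\label{eq:group}
h_\mu(\CN_2\,|\,\CN_1)\ge\frac\pi2\int_G\int_\R\frac{d_g\big(c^1_t(g),c^2_t(g)\big)^2}{\sinh^2\pi t}\dd t\dd\mu(g).
\end{equation}
If the support of $\mu$ generates a dense subgroup, then $h_\mu(\CN_2\,|\,\CN_1)=0$ if and only if $\CP$ restricts to a $*$-isomorphism $(\CN_1)_\RN\to(\CN_2)_\RN$.
\end{theorem}

\begin{proof}
Fix $g$. With the state $x\mapsto\frac12(\psi_i(x_{11})+g\psi_i(x_{22}))$, the algebra $M_2(\CN_i)$ is a W$^*$-extension of $M_2(\C)$, and $\mathrm{id}\otimes\CP$ is a morphism. For $z=\sqrt2\,e_{12}$ we have $\sigma_t(z)=c^i_t(g)z$, so the spectral measure at $z$ is $m^g$. Apply Proposition \ref{prop:one} to $z$ and integrate over $g$. This proves the first assertions.

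Suppose that $h_\mu(\CN_2\,|\,\CN_1)=0$. Let $G_0$ be the set of $g$ such that $\CP(c_t^1(g))=c_t^2(g)$ for all $t$. It is closed, and it is $\mu$-conull by \eqref{eq:group}. A unitary whose image is unitary lies in the multiplicative domain. The cocycle identity and equivariance thus show that $G_0$ is a subgroup. So $G_0=G$, and $\CP$ is a $*$-isomorphism between the Radon-Nikodym factors.

Conversely, $\sigma_s^{\psi}(c_t(g))=c_{s+t}(g)c_s(g)^*$, so $\CN_\RN$ is invariant under $\sigma^\psi$. Hence $M_2(\CN_\RN)$ is invariant under the modular group considered above, and $m^g$ depends only on the restrictions of $\psi$ and $g\psi$ to $\CN_\RN$. As $\CP$ preserves both states, an isomorphism of the Radon-Nikodym factors forces $r_{\CN_1}=r_{\CN_2}$.
\end{proof}

A quasi-factor map $y\mapsto\beta_y$, as in \cite[Theorem B]{Zho25}, is covered by taking $\CP(f)(y)=\beta_y(f)$.

\section{Optimality on the lamplighter group}

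In this section $\Gamma$, $\mu$ and $\varphi$ are those of Theorem \ref{C}. The support of $\mu$ is symmetric and generates $\Gamma$, so all of Theorem \ref{thm:B} applies, with $N=4$. We write
$$I(f)=\frac\pi2\int_\R\frac{|f(t)|^2}{\sinh^2\pi t}\dd t .$$
Our aim is to show that, for any trigonometric polynomial $f$ vanishing at $0$, there are stationary inclusions with defect about $\alpha|f|^2$ and entropy gap about $\alpha I(f)$. To reach the exact constant in Theorem \ref{C}(2), the scale $\alpha$ must be nearly as large as $e^{-\ell}$, where $\ell$ is the width of the spectrum of $f$. Two lemmas provide the error estimates needed for this.

\begin{lemma}\label{lem:log}
Let $R_0$ be an invertible density matrix and $R=R_0^{1/2}(1+Z)R_0^{1/2}$, where $Z$ is any matrix with $\|Z\|\le\frac12$. Then $R$ has no spectrum in $(-\infty,0]$, and
$$\|R\|_1\le\tfrac32,\qquad\|\log R-\log R_0\|\le1,\qquad\|R^{it}\|\le e^{|t|}.$$
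\end{lemma}

\begin{proof}
The first bound is H\"older's inequality. For $s\ge0$ put $a_s=R_0(R_0+s)^{-1}$ and $b_s=R_0^{1/2}(R_0+s)^{-1}$. Then $R+s$ is invertible and
$$(R_0+s)^{-1}-(R+s)^{-1}=b_sZ(1+a_sZ)^{-1}b_s .$$
We have $\|Z(1+a_sZ)^{-1}\|\le1$ and $\int_0^\infty b_s^2\dd s=1$. Integrating in $s$ and using Cauchy--Schwarz gives the second bound. The third follows from the Dyson expansion, since $\log R_0$ is self-adjoint.
\end{proof}

\begin{lemma}\label{lem:two}
Let $\Lambda\ge2$, and let $\Phi(\eta,\epsilon)$ be holomorphic for $|\eta|,|\epsilon|<r$ and divisible by $\eta^2\epsilon^2$. Assume that $|\Phi|\le K$ everywhere and $|\Phi|\le Ke^{-\Lambda}$ at real points. If $\Phi_{22}$ is the Taylor coefficient of $\eta^2\epsilon^2$, then for $0<\eta\le r/\Lambda$,
$$\big|\eta^{-4}\Phi(\eta,\eta)-\Phi_{22}\big|\le2e^4Ke^{-\Lambda}(\Lambda/r)^5\,\eta .$$
\end{lemma}

\begin{proof}
In the upper half-disc of radius $r$, the harmonic measure of the arc at a point $z$ is $\frac2\pi\arg\frac{r+z}{r-z}\le2|z|/r$, and the lower half-disc is symmetric. Apply the two constants theorem in each variable in turn. For $|\eta|,|\epsilon|\le r/\Lambda$ it gives
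$$|\Phi(\eta,\epsilon)|\le K\exp\big(-\Lambda(1-2|\eta|/r)(1-2|\epsilon|/r)\big)\le e^4Ke^{-\Lambda}.$$
By the maximum principle, $|\eta^{-4}\Phi(\eta,\eta)|\le e^4Ke^{-\Lambda}(\Lambda/r)^4$ for complex $|\eta|\le r/\Lambda$. The Schwarz lemma finishes the proof.
\end{proof}

\begin{proposition}\label{prop:realize}
There are absolute constants $\beta_0,C>0$, and constants $C_t$ depending only on $t$, with the following property. Let
$$f(t)=\sum_{j=1}^nc_je^{iu_jt},\qquad u_j\in[-\ell,0],\quad\sum_jc_j=0,\quad\sum_j|c_j|\le1 .$$
Let $0<\beta\le\beta_0/n$, $\Lambda=\ell+2\log(1/\beta)$ and $\lambda=e^{-\Lambda}$. For every $\alpha$ with $\lambda^{3/2}\le\alpha\le\lambda\Lambda^{-57}$ there is an inclusion $\CP:\CA\subset\CB$ of $\varphi$-stationary extensions such that
\begin{align*}
h_\varphi(\CB\,|\,\CA)&\le\alpha\big(I(f)+\beta+C\Lambda^{-2}\big),\\
D_\CP(t)&\ge\alpha\big(|f(t)|^2-8\beta-C_t\Lambda^{-2}\big)\qquad(t\in\R).
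\end{align*}
\end{proposition}

\begin{proof}
The constants $C$ and $C_t$ may change from line to line. By taking $\beta_0$ small we may assume that $\Lambda$ is large and that $(n+1)\beta\le\frac12$.

\smallskip
\emph{Step 1: one lamp.} Let $e_0,e_1,\dots,e_n,e_*$ be the standard basis of $\C^{n+2}$. Let $Q=M_{n+2}(\C)$, and let $Q_0\subset Q$ be the commutant of the projection onto $e_*$. Put $x_j=\beta e^{u_j}$, so that $x_j\le\beta$ and $\lambda/x_j\le\beta$. Define
$$T_0=\operatorname{diag}(x_1,\dots,x_n,\lambda),\qquad\rho=p\,(1\oplus T_0),\qquad p=(1+\Tr T_0)^{-1}\in[\tfrac12,1].$$
Since $\sum|c_j|\le1$, we can choose $v,y\in\operatorname{span}(e_1,\dots,e_n)$ of norm at most $1$ with
\begin{equation}\label{eq:vy}
x_j\,\overline{y_j}\,v_j=(x_j-\lambda)c_j\qquad(1\le j\le n).
\end{equation}
Set
$$X=\rho^{1/2}(ve_0^*+e_0v^*)\rho^{1/2},\quad Y=\rho^{1/2}(ye_*^*+e_*y^*)\rho^{1/2},\quad\rho_{\eta,\epsilon}=\rho+\eta X+\epsilon Y .$$
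For real $|\eta|,|\epsilon|\le\frac1{10}$, this is an invertible density matrix, and $\rho_{0,\epsilon}\le\frac98\rho_{\eta,\epsilon}$. Its restriction to $Q_0$ has density $\rho_{\eta,0}$. Let $\vartheta$ be conjugation by the reflection that changes the sign of $e_0$. It preserves $Q_0$ and maps $\rho_{\eta,\epsilon}$ to $\rho_{-\eta,\epsilon}$.

\smallskip
\emph{Step 2: a stationary state.} For $m\in\Z$ consider the product state
$$\psi_m=\bigotimes_{i<m}\rho_{\eta,\epsilon}\otimes\bigotimes_{i\ge m}\rho_{0,\epsilon}.$$
Let $\CN$ be the infinite tensor product $\bigotimes_\Z Q$ with respect to $\psi_0$. Let $\CN_0\subset\CN$ be generated by the copies of $Q_0$. Let $\lb$ act by the right shift and $\la$ by $\vartheta$ at site $0$. Every translate of $\psi_0$ differs from $\psi_0$ at finitely many sites, so this defines an action of $\Gamma$ on $\CN$, and it preserves $\CN_0$.

We have $\lb\psi_m=\psi_{m+1}$, $\la\psi_m=\psi_m$ for $m\le0$, and $\frac12(\psi_1+\la\psi_1)=\psi_0$. Thus
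$$\sum_g\mu(g)\,g\psi_{-j}=\tfrac23\psi_{-\max(j-1,0)}+\tfrac13\psi_{-j-1}\qquad(j\ge0),$$
and therefore
$$\psi=\sum_{j\ge0}2^{-j-1}\psi_{-j}$$
is $\mu$-stationary. (It is an average of product states over the limit configuration of the lamps, in the sense of \cite{KV83}.) Since $\psi_{-j}\le(9/8)^j\psi_0$, we have $\frac12\psi_0\le\psi\le2\psi_0$. We take
$$\CA=\CN_0\rtimes\Gamma\ \subset\ \CB=\CN\rtimes\Gamma$$
with the dual states. By Subsection \ref{ss:groups},
\begin{equation}\label{eq:Dc}
D_\CP(t)=\sum_g\mu(g)\,g\psi\big(|c_t^{\CN}(g)-c_t^{\CN_0}(g)|^2\big).
\end{equation}

\smallskip
\emph{Step 3: the entropy.} Write $\psi=\psi_0^K$ and $g\psi_0=\psi_0^{K_g}$. By \eqref{eq:araki}, $\Ent(g\psi\|g\psi_0)=\Ent(\psi\|\psi_0)=\psi(K)$, and hence
$$\Ent(g\psi\|\psi)=\psi(K)-g\psi(K)+g\psi(K_g).$$
By stationarity, the first two terms cancel when we average over $g$.

Let $H_+=\Ent(\rho_{\eta,\epsilon}\|\rho_{0,\epsilon})$ and $H_-=\Ent(\rho_{0,\epsilon}\|\rho_{\eta,\epsilon})$. For $g=\lb$, the element $K_g$ is $\log\rho_{\eta,\epsilon}-\log\rho_{0,\epsilon}$ at site $0$, where $g\psi$ has marginal $\frac12(\rho_{\eta,\epsilon}+\rho_{0,\epsilon})$. So $g\psi(K_g)=\frac12(H_+-H_-)$, and $g=\la\lb$ gives the same value. For $g=\lb^{-1}$ and $g=\lb^{-1}\la$, the element $K_g$ is $\log\rho_{0,\epsilon}-\log\rho_{\eta,\epsilon}$ at site $-1$, where the marginal is $\rho_{0,\epsilon}$. So $g\psi(K_g)=H_-$. Altogether $h_\varphi(\CB)=\frac13H_+$. The same computation applies to $\CN_0$, with $\epsilon=0$. Therefore
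\begin{equation}\label{eq:Psi}
h_\varphi(\CB\,|\,\CA)=\Psi(\eta,\epsilon):=\tfrac13\big(\Ent(\rho_{\eta,\epsilon}\|\rho_{0,\epsilon})-\Ent(\rho_{\eta,0}\|\rho_{0,0})\big).
\end{equation}

We need an a priori bound on $\Psi$. Let $\Ent(\cdot)$ denote von Neumann entropy. The symmetry $\vartheta$ gives $\Tr X\log\rho_{0,\epsilon}=0$, so
$$3\Psi=\big(\Ent(\rho_{\eta,0})-\Ent(\rho_{\eta,\epsilon})\big)-\big(\Ent(\rho_{0,0})-\Ent(\rho_{0,\epsilon})\big).$$
Each bracket is the increase in entropy under pinching by a projection $E$ of weight $p\lambda$. Such an increase is nonnegative and at most the binary entropy of $p\lambda$. For the upper bound, apply concavity of entropy to $\omega=\omega^{1/2}E\omega^{1/2}+\omega^{1/2}(1-E)\omega^{1/2}$, whose summands have the same nonzero eigenvalues as the diagonal blocks of $\omega$. With \eqref{eq:B1}, we conclude that for all real $|\eta|,|\epsilon|\le\frac1{10}$,
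\begin{equation}\label{eq:apriori}
0\le\Psi\le\lambda(1+\Lambda),\qquad D_\CP(t)\le C_t\lambda\Lambda^2 .
\end{equation}

\smallskip
\emph{Step 4: reduction to matrices.} Let $q=\lceil4\Lambda\rceil$ and
$$\psi'=\sum_{j<q}2^{-j-1}\psi_{-j}+2^{-q}\psi_{-q}.$$
Then $\pm(\psi-\psi')\le C(9/16)^q\psi_0\le C\lambda^2\psi_0$, and $\psi,\psi'\ge\frac12\psi_0$. So $e^{-C\lambda^2}\psi'\le\psi\le e^{C\lambda^2}\psi'$, and this passes to translates and to restrictions to $\CN_0$. By \eqref{eq:araki} and the chain rule for cocycles, replacing $\psi$ by $\psi'$ everywhere in \eqref{eq:Dc} changes the value by at most $C_t\lambda^2$.

For $g$ in the support of $\mu$, the states $\psi'$ and $g\psi'$ are tensor products of a state on the sites $-q-1,\dots,0$ with the restriction of $\psi_0$ to the other sites. Let $R$ and $R_g$ be their densities on these $q+2$ sites. They are convex combinations of tensor products of the matrices $\rho_{\pm\eta,\epsilon}$ and $\rho_{0,\epsilon}$. The densities for $\CN_0$ are obtained by setting $\epsilon=0$. Hence
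\begin{equation}\label{eq:trunc}
|D_\CP(t)-\Phi(\eta,\epsilon)|\le C_t\lambda^2,\qquad\Phi=\sum_g\mu(g)\Tr(R_gB_g^\sharp B_g),
\end{equation}
where
$$B_g=R^{it}R_g^{-it}-(R^{it}R_g^{-it})|_{\epsilon=0},\qquad B_g^\sharp=R_g^{it}R^{-it}-(R_g^{it}R^{-it})|_{\epsilon=0}.$$

Now let $\eta,\epsilon$ be complex, of modulus less than $r=1/(10(q+2))$. Then $R$ and $R_g$ have the form in Lemma \ref{lem:log}, with $R_0=\rho^{\otimes(q+2)}$ and $\|Z\|\le(1+2r)^{q+2}-1<\frac12$. The same is true of $\rho_{\eta,\epsilon}$, with $R_0=\rho$. So $\Phi$ and $\Psi$ extend holomorphically to this bidisc, where they are bounded by $C_t$ and $C$ respectively.

Both $B_g$ and $B_g^\sharp$ vanish when $\eta\epsilon=0$, so $\Phi$ is divisible by $\eta^2\epsilon^2$. The function $\Psi$ also vanishes when $\eta\epsilon=0$, and it is even in each variable, by the reflections in $e_0$ and $e_*$. So it too is divisible by $\eta^2\epsilon^2$. By \eqref{eq:apriori} and \eqref{eq:trunc}, Lemma \ref{lem:two} applies to $\Phi$ with $K=C_t\Lambda^2$ and to $\Psi$ with $K=C\Lambda^2$. As $\Lambda/r\le C\Lambda^2$, we obtain for $0<\eta\le\Lambda^{-14}$
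\begin{equation}\label{eq:taylor}
|\eta^{-4}\Phi(\eta,\eta)-\Phi_{22}|\le C_t\lambda\Lambda^{-2},\qquad|\eta^{-4}\Psi(\eta,\eta)-\Psi_{22}|\le C\lambda\Lambda^{-2}.
\end{equation}

\smallskip
\emph{Step 5: the leading coefficients.} Put $\tilde v=T_0^{1/2}v$ and $\tilde y=T_0^{1/2}y$. Then $X=p(\tilde ve_0^*+e_0\tilde v^*)$ and $\rho_{0,\epsilon}=p(1\oplus T_\epsilon)$, where $T_\epsilon=T_0+\epsilon\sqrt\lambda(\tilde ye_*^*+e_*\tilde y^*)$. The coefficient of $\eta^2$ in $\Ent(\rho_{\eta,\epsilon}\|\rho_{0,\epsilon})$ is
$$\frac12\int_0^\infty\Tr\big(X(\rho_{0,\epsilon}+s)^{-1}X(\rho_{0,\epsilon}+s)^{-1}\big)\dd s=p\int_0^\infty\frac{\langle(T_\epsilon+s)^{-1}\tilde v,\tilde v\rangle}{1+s}\dd s .$$
By the resolvent expansion, \eqref{eq:vy} and $\sum c_j=0$, the coefficient of $\epsilon^2$ in the numerator is
$$\frac\lambda{\lambda+s}\Big|\sum_j\frac{(x_j-\lambda)c_j}{x_j+s}\Big|^2=\lambda(\lambda+s)\Big|\sum_j\frac{c_j}{x_j+s}\Big|^2 .$$
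Apply \eqref{eq:Fa} to $\operatorname{diag}(x_j)$, the vector $(c_j)$ and the sum of coordinates. It gives $\int_0^\infty s|\sum_jc_j/(x_j+s)|^2\dd s=I(f)$. Also $\lambda\int_0^\infty|\sum_jc_j/(x_j+s)|^2\dd s\le\lambda/\min_jx_j\le\beta$. Hence
\begin{equation}\label{eq:Psi22}
\Psi_{22}\le\tfrac13p\lambda\,(I(f)+\beta).
\end{equation}

We turn to $\Phi_{22}$. To first order in $\eta$, the matrix $R$ agrees with $\bigotimes_i\rho_{\chi(i)\eta,\epsilon}$, where $\chi(i)=1$ for $i<-q$, $\chi(i)=1-2^i$ for $-q\le i\le0$, and $\chi(i)=0$ for $i>0$. The matrix $R_g$ has the same description with a profile $\chi_g$. This profile is $\chi$ shifted by one site, with a change of sign at site $0$ when $g=\la\lb$. In all four cases
$$\sum_i(\chi(i)-\chi_g(i))^2=\sum_{j=1}^q4^{-j}+4^{-q}\ge\tfrac13 .$$
Let $Z_t=\partial_\epsilon\partial_\eta(\rho_{\eta,\epsilon}^{it}\rho_{0,\epsilon}^{-it})|_{\eta=\epsilon=0}$, and let $Z_t^{(i)}$ be its copy at site $i$. The coefficient of $\eta\epsilon$ in $B_g$ is $\sum_i(\chi(i)-\chi_g(i))Z_t^{(i)}$. Since $\vartheta(Z_t)=-Z_t$, we have $\Tr\rho Z_t=0$, so different sites are orthogonal for $\rho^{\otimes(q+2)}$. Consequently
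$$\Phi_{22}\ge\tfrac13\Tr(\rho Z_t^*Z_t)\ge\tfrac13p\,\|Z_te_0\|^2 .$$
Let $k(x)=(1-x^{it})/(1-x)$. The divided difference formula for the derivative of a matrix function gives
$$\partial_\eta(\rho_{\eta,\epsilon}^{it}\rho_{0,\epsilon}^{-it})|_{\eta=0}\,e_0=k(T_\epsilon)\tilde v .$$
A second application of that formula, with \eqref{eq:vy} and $\sum c_j=0$, gives
$$Z_te_0=\sqrt\lambda\sum_j\frac{k(x_j)-k(\lambda)}{x_j-\lambda}\,x_j\overline{y_j}v_j\;e_*=\sqrt\lambda\sum_jc_jk(x_j)\;e_* .$$
Now $|k(x_j)-(1-x_j^{it})|\le4\beta$ and $\sum_jc_j(1-x_j^{it})=-\beta^{it}f(t)$. Since $|f|\le1$, we get
\begin{equation}\label{eq:Phi22}
\Phi_{22}\ge\tfrac13p\lambda\,(|f(t)|^2-8\beta).
\end{equation}

Finally, choose $\epsilon=\eta>0$ with $\frac13p\lambda\eta^4=\alpha$. Then $\eta^4\le6\Lambda^{-57}$, so $\eta\le\Lambda^{-14}$. Also $\lambda^2\le\alpha\lambda^{1/2}\le C\alpha\Lambda^{-2}$. The proposition follows from \eqref{eq:Psi} and \eqref{eq:trunc}--\eqref{eq:Phi22}.
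\end{proof}

\begin{theorem}\label{thm:C}
If a positive Borel measure $\kappa$ on $\R\setminus\{0\}$ satisfies $\int D_\CP\dd\kappa\le h_\varphi(\CB\,|\,\CA)$ for all inclusions of $\varphi$-stationary extensions, then $\kappa\le\pi\dd t/(2\sinh^2\pi t)$. Moreover, for every $t_0\ne0$ there are such inclusions $\CP_\delta$, with relative entropy at most $\delta$, for which
$$\liminf_{\delta\to0}\frac{D_{\CP_\delta}(t_0)}{\delta\log(1/\delta)}\ge\frac{\sinh^2\pi t_0}{\pi^2}.$$
Together with \eqref{eq:main} and \eqref{eq:B2}, this proves Theorem \ref{C}.
\end{theorem}

\begin{proof}
Let $f$ be a trigonometric polynomial with real frequencies and $f(0)=0$. After multiplication by a scalar and a character, it satisfies the hypotheses of Proposition \ref{prop:realize}. Take $\alpha=\lambda\Lambda^{-57}$, divide by $\alpha$ and let $\beta\to0$. Fatou's lemma gives
\begin{equation}\label{eq:kappa}
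\int|f|^2\dd\kappa\le I(f).
\end{equation}
The functional $I$ is continuous for the $C^1$ norm on functions vanishing at $0$. So, by Fourier approximation and Fatou's lemma, \eqref{eq:kappa} holds for every smooth periodic function vanishing at $0$. Apply it to the periodization of a function $\phi\in C_c^\infty(\R\setminus\{0\})$ and let the period tend to infinity. We get $\int|\phi|^2\dd\kappa\le I(\phi)$ for all such $\phi$, which is the first assertion.

For the second, fix $\gamma\in(\frac23,1)$ and $\Theta>0$, and put
$$f_m(t)=\frac{1-e^{-i\pi t/|t_0|}}2\cdot\frac1m\sum_{j=0}^{m-1}e^{-2\pi ij(t-t_0)/\Theta}.$$
This satisfies the hypotheses of Proposition \ref{prop:realize} with $n=2m$ and $\ell=2\pi m/\Theta+\pi/|t_0|$, and $f_m(t_0)=1$. The function
$$\phi_0(t)=\frac{\pi\sin^2(\pi t/2t_0)}{2\sinh^2\pi t}$$
is continuous and decays exponentially. Fej\'er's theorem, applied to its $\Theta$-periodization, gives
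$$\lim_{m\to\infty}\ell\,I(f_m)=A_\Theta:=2\pi\sum_{j\in\Z}\phi_0(t_0+j\Theta).$$
Note that $A_\Theta\to\pi^2/\sinh^2\pi t_0$ as $\Theta\to\infty$.

As $\delta\to0$, choose $m$ so that $\ell\sim\gamma\log(1/\delta)$. Put $\beta=\ell^{-2}$ and
$$\alpha=\frac\delta{I(f_m)+\beta+C\Lambda^{-2}}\sim\frac{\gamma}{A_\Theta}\,\delta\log\frac1\delta .$$
Then $\lambda=\delta^{\gamma+o(1)}$ and $\alpha=\delta^{1+o(1)}$. Since $\gamma<1<\frac32\gamma$, the conditions on $\beta$ and $\alpha$ in Proposition \ref{prop:realize} hold for small $\delta$. We obtain inclusions with $h_\varphi(\CB\,|\,\CA)\le\delta$ and $D_\CP(t_0)\ge(1-o(1))\alpha$. It remains to let $\gamma\to1$ and $\Theta\to\infty$ slowly as $\delta\to0$.
\end{proof}

\begin{remark}\label{rem:comm}
Let $(Y,\nu_Y)\to(X,\nu_X)$ be a factor map of nonsingular spaces of finite entropy for a countable group. On $Y$, put $u_g=\log\frac{\mathrm{d}g\nu_X}{\mathrm{d}\nu_X}-\log\frac{\mathrm{d}g\nu_Y}{\mathrm{d}\nu_Y}$. With respect to $\mathrm{d}g\nu_Y\dd\mu(g)$, the entropy gap $\delta$ is the mean of $e^{u_g}-1-u_g$, and $D_\CP(t)$ is the mean of $|1-e^{itu_g}|^2$. Since $\min(u^2,1)\le3(e^u-1-u)$, we get $D_\CP(t)\le3\max(t^2,4)\,\delta$.
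\end{remark}

\section{Applications to Poisson boundaries}

Let $\varphi$ be normal, regular and strongly generating, with Poisson boundary $\CB_\varphi$. A stationary extension is \textbf{$\varphi$-unique stationary} if its state is the only stationary hyperstate on some weakly dense C$^*$-subalgebra containing $M$. An extension $\CB$ is \textbf{weakly amenable} if every C$^*$-algebra containing $M$ admits an $M$-bimodular ucp map into $\CB$. Amenable extensions are weakly amenable.

We use two facts from \cite[Section 4]{Zho25}, whose proofs do not involve entropy.
\begin{itemize}
\item[(a)] $\CB_\varphi$ is stationary, amenable and RN-irreducible, and every $\varphi$-stationary extension admits a morphism to it.
\item[(b)] If $\CA$ is $\varphi$-unique stationary, and $\CB$ is $\varphi$-stationary and weakly amenable, then there is a morphism $\CA\to\CB$.
\end{itemize}
Parts (2)--(4) below were proved in \cite{Zho25} when $h_\varphi(\CB_\varphi)<\infty$. Part (4) is closely related to \cite[Theorem 9.2]{NS13} and \cite[Theorem A]{Hou24}; the latter needs no entropy assumption.

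\begin{corollary}\label{cor:E}
With no assumption on the entropy, the following hold.
\begin{enumerate}
\item If there are morphisms $\CA\to\CB$ and $\CB\to\CA$, each of them restricts to a $*$-isomorphism between the Radon-Nikodym factors.
\item A $\varphi$-stationary extension $\CA$ satisfies $h_\varphi(\CB_\varphi\,|\,\CA)=0$ if and only if $\CA_\RN\cong\CB_\varphi$ as W$^*$-extensions.
\item Up to isomorphism, at most one RN-irreducible extension is $\varphi$-unique stationary and weakly amenable.
\item If $\CB_\varphi$ is $\varphi$-unique stationary, every weakly amenable RN-irreducible $\varphi$-stationary extension is isomorphic to $\CB_\varphi$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), Theorem \ref{thm:A} gives $r_\CA\le r_\CB\le r_\CA$. Both relative entropies therefore vanish, and the same theorem applies again. Part (2) follows from (a), Theorem \ref{thm:A} and $m_\CA=m_{\CA_\RN}$. In (3) and (4), facts (a) and (b) provide morphisms in both directions, so (1) applies.
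\end{proof}

Theorem \ref{thm:D} gives the analogue of (1) for $G$-von Neumann algebras by the same argument.

We close with an asymptotic form of Zhou's theorem. The entropy gap tends to zero exactly when the morphisms become isomorphisms of the Radon-Nikodym factors in the limit.

\begin{corollary}
Let $\CP_n:\CA_n\to\CB_n$ be morphisms between $\varphi$-stationary extensions. If $h_\varphi(\CB_n\,|\,\CA_n)\to0$, then $d(w^{\CA_n},w^{\CB_n})\to0$ for every word $w$. The converse holds when $h_\varphi(\CB_\varphi)<\infty$.
\end{corollary}

\begin{proof}
The first assertion follows from \eqref{eq:B1} and \eqref{eq:words}. For the converse, words of length one give $D_{\CP_n}(t)\to0$ for each $t$, since the $k$-th term is at most $4\|z_k\|_2^2$. As $Uz\xi_\CA=Vz\xi_\CB$ for $z\in M$, Cauchy--Schwarz gives
$$\Big|\int x^{it}\dd m_{\CA_n}-\int x^{it}\dd m_{\CB_n}\Big|\le D_{\CP_n}(t)^{1/2}\longrightarrow0 .$$
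These measures are tight on $(0,\infty)$. Indeed, they have mean $1$, and by \eqref{eq:minus} they give $(0,x)$ mass at most $Nx+\sum_{k>N}\|z_k\|_2^2$ for every $N$. Along any subsequence where both sequences converge weakly, the limits therefore agree. Hence $r_{\CB_n}(s)-r_{\CA_n}(s)\to0$ for every $s>0$. By (a) and Theorem \ref{thm:A},
$$0\le r_{\CB_n}(s)-r_{\CA_n}(s)\le r_{\CB_\varphi}(s)-\frac1{1+s},$$
and the right side is integrable by \eqref{eq:hr}. Dominated convergence completes the proof.
\end{proof}

\begin{thebibliography}{JRSWW18}

\bibitem[Ara73]{Ara73} H. Araki, \emph{Relative Hamiltonian for faithful normal states of a von Neumann algebra}, Publ. Res. Inst. Math. Sci. \textbf{9} (1973), 165--209.

\bibitem[CV20]{CV20} E. A. Carlen and A. Vershynina, \emph{Recovery map stability for the data processing inequality}, J. Phys. A \textbf{53} (2020); arXiv:1710.02409.

\bibitem[DP22]{DP22} S. Das and J. Peterson, \emph{Poisson boundaries of $\mathrm{II}_1$ factors}, Compos. Math. \textbf{158} (2022), 1746--1776.

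\bibitem[FHSW22]{FHSW22} T. Faulkner, S. Hollands, B. Swingle and Y. Wang, \emph{Approximate recovery and relative entropy I: general von Neumann subalgebras}, Comm. Math. Phys. \textbf{389} (2022); arXiv:2006.08002.

\bibitem[GW21]{GW21} L. Gao and M. M. Wilde, \emph{Recoverability for optimized quantum $f$-divergences}, J. Phys. A \textbf{54} (2021); arXiv:2008.01668.

\bibitem[Hou24]{Hou24} C. Houdayer, \emph{Operator algebraic characterization of the noncommutative Poisson boundary}, arXiv:2410.11707.

\bibitem[JLS26]{JLS26} B. Jang, H. H. Lee and E. Samei, \emph{Characterizations of amenable W$^*$-dynamical systems via Furstenberg entropy}, arXiv:2612.01306.

\bibitem[JRSWW18]{JRSWW18} M. Junge, R. Renner, D. Sutter, M. M. Wilde and A. Winter, \emph{Universal recovery maps and approximate sufficiency of quantum relative entropy}, Ann. Henri Poincar\'e \textbf{19} (2018); arXiv:1509.07127.

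\bibitem[KV83]{KV83} V. A. Kaimanovich and A. M. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. \textbf{11} (1983), 457--490.

\bibitem[NS13]{NS13} A. Nevo and M. Sageev, \emph{The Poisson boundary of $\mathrm{CAT}(0)$ cube complex groups}, Groups Geom. Dyn. \textbf{7} (2013), 653--695.

\bibitem[NZ00]{NZ00} A. Nevo and R. J. Zimmer, \emph{Rigidity of Furstenberg entropy for semisimple Lie group actions}, Ann. Sci. \'Ecole Norm. Sup. \textbf{33} (2000), 321--343.

\bibitem[OP93]{OP93} M. Ohya and D. Petz, \emph{Quantum entropy and its use}, Springer, 1993.

\bibitem[Pet86]{Pet86} D. Petz, \emph{Sufficient subalgebras and the relative entropy of states of a von Neumann algebra}, Comm. Math. Phys. \textbf{105} (1986), 123--131.

\bibitem[Pet88]{Pet88} D. Petz, \emph{Sufficiency of channels over von Neumann algebras}, Quart. J. Math. Oxford \textbf{39} (1988), 97--108.

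\bibitem[Tak03]{Tak03} M. Takesaki, \emph{Theory of operator algebras II}, Springer, 2003.

\bibitem[Yan26]{Yan26} T.-H. Yang, \emph{Quantum data processing equality}, arXiv:2609.33815.

\bibitem[Zho24]{Zho24} S. Zhou, \emph{Noncommutative Poisson boundaries, ultraproducts, and entropy}, Int. Math. Res. Not. IMRN (2024), no. 10, 8794--8818.

\bibitem[Zho25]{Zho25} S. Zhou, \emph{Rigidity of Furstenberg entropy under ucp maps}, arXiv:2503.03424.

\end{thebibliography}

\end{document}
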